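\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\z{\mathfrak z}
\def\C{\mathbb C}

\title{\bf On Equivalence of Non-Abelian Toda Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Toda systems of complex semisimple Lie groups and of their loop groups are classified up to arbitrary point transformations, and a list without repetitions is given for the classical groups. For the general linear groups they are also classified up to invertible rational differential substitutions.
\end{abstract}

\section{Introduction}

A Toda system is constructed from a Lie group, a $\mathbb Z$-gradation of its Lie algebra, and two mappings $c_\pm$ with values in opposite grading subspaces \cite{LeSa92,RaSa97a}. For the complex classical groups the gradations and the block form of the equations were enumerated in \cite{RaSa97b,RSZu99,NiRa03}. The enumeration was later carried over to their loop groups \cite{NiRa07}. In these lists the mappings $c_\pm$ stay arbitrary. Hence the lists do not say how many different equations an entry contains, or whether two entries give the same equation in different variables. Some transformations between Toda systems are well known \cite{NiRa02}, and point symmetries of abelian systems were found in \cite{MLWi00}, but we know of no solution of the equivalence problem.

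Here we solve it for two notions of equivalence. First we determine all point transformations between Toda systems of semisimple groups and their loop groups, exceptional and twisted ones included (Theorem~\ref{t1}). In the finite dimensional case the classes turn out to be labelled by a marked Dynkin diagram and an unordered pair of orbits (Theorem~\ref{t2}). Together with the known description of orbits, this gives explicit lists for the classical groups.

Then we let the new fields depend rationally on derivatives of the old ones. For $\mathrm{GL}_n(\C)$ almost all distinctions disappear: every indecomposable non-abelian system becomes the abelian one together with free chiral fields (Theorem~\ref{t3}). The closest earlier work is \cite{GSZi98}, where the fields of certain gauged non-abelian models were expressed through abelian Toda fields and nonlocal currents. We owe to that paper the idea of connecting two reductions of the WZNW model by a current dependent gauge transformation. Our substitution is local in both directions and exists for all gradations and all constant $c_\pm$. A parallel phenomenon for $W$-algebras is inverse Hamiltonian reduction \cite{BuNa25}.

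\section{Toda systems}

We treat $z^-$ and $z^+$ as independent complex variables. All mappings are holomorphic, and all considerations are local. Let $\g=\bigoplus_m\g_m$ be a graded Lie algebra with $\g_{\pm m}=0$ for $0<m<l$. Let $G_0$ be the simply connected Lie group of $\g_0$; we write its adjoint action in matrix notation. The Toda equation for a mapping $\gamma$ with values in $G_0$ is
\begin{equation}
\partial_+(\gamma^{-1}\partial_-\gamma)=[c_-,\gamma^{-1}c_+\gamma],\qquad c_\pm=c_\pm(z^\pm)\in\g_{\pm l}. \label{toda}
\end{equation}

Objects belonging to a second system will carry a prime. A \emph{point transformation} is a local biholomorphism from $\C^2\times G_0$ to $\C^2\times G_0'$ which carries graphs of solutions to graphs of solutions, wherever the image is a graph. It may mix dependent and independent variables.

Two kinds of such transformations are evident. Take an isomorphism $\sigma:\g\to\g'$ of graded Lie algebras, local coordinates $Z^\pm(z^\pm)$, and mappings $\eta_\pm(z^\pm)$ to $G_0'$. Then (\ref{toda}) keeps its form under the change
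\begin{equation}
\gamma'=\eta_+\,\sigma(\gamma)\,\eta_-^{-1},\qquad
c'_\pm(Z^\pm)\,\frac{dZ^\pm}{dz^\pm}=\eta_\pm\,\sigma(c_\pm)\,\eta_\pm^{-1}. \label{std}
\end{equation}
Further, let $\theta$ be an involution of $\g$ reversing the gradation. The identity $\partial_-(\partial_+\gamma\,\gamma^{-1})=\gamma\,\partial_+(\gamma^{-1}\partial_-\gamma)\,\gamma^{-1}$ gives the \emph{mirror transformation}
\begin{equation}
Z^\pm=z^\mp,\qquad \gamma'=\theta(\gamma)^{-1},\qquad c'_\pm=\theta(c_\mp). \label{mir}
\end{equation}

\section{$\mathbb Z$-gradations}

Let $\g$ be a finite direct sum of complex simple Lie algebras, of twisted or untwisted loop algebras of such algebras, and of a finite dimensional abelian algebra $\z$. Apart from $\z$, it is the derived Kac--Moody algebra, taken modulo its centre, of a Cartan matrix with finite and affine components \cite[Chapters 7 and 8]{Kac90}. Denote its Chevalley generators by $e_i$, $f_i$, $h_i=[e_i,f_i]$, and its simple roots by $\alpha_i$. Let $\h$ be the span of $\z$ and the $h_i$. Then $\z$ is the common kernel of the $\alpha_i$ in $\h$. For $\theta$ we take the Chevalley involution, $\theta(e_i)=-f_i$, $\theta|_\h=-1$.

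We consider the gradations with $\deg e_i=-\deg f_i=s_i\ge0$, $\deg\h=0$ and $\dim\g_0<\infty$. Up to isomorphism they include all gradations of semisimple algebras and the gradations of loop algebras of simple algebras used in \cite{NiRa07}.

Let $S$ be the set of nodes with $s_i>0$. The algebra $\g_0$ is reductive and is generated by $\h$ and the $e_k$, $f_k$ with $k\notin S$. For $i\in S$ the vectors $e_i$ and $f_i$ generate irreducible finite dimensional $\g_0$-modules $U_{+i}$ and $U_{-i}$, in which they are the lowest and the highest vector respectively. We need three properties of these modules.
\begin{itemize}
\item The $U_{+i}$ are nontrivial and pairwise inequivalent, since $\alpha_i(h_i)=2$ and $\alpha_j(h_i)\le0$ for $j\ne i$.
\item $[U_{-i},U_{+j}]=0$ for $i\ne j$, since no root has coefficients of both signs.
\item If $y\in U_{-i}$ and $[y,U_{+i}]=0$, then $y=0$, since such $y$ form a submodule which does not contain $f_i$.
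\end{itemize}

The space $\g_{\pm l}$ is the sum of the $U_{\pm i}$ with $s_i=l$. Hence the right hand side of (\ref{toda}) is
\begin{equation}
R=\sum_i\,[c_-^i,\gamma^{-1}c_+^i\gamma], \label{rhs}
\end{equation}
where $c^i_\pm$ is the component of $c_\pm$ in $U_{\pm i}$. Delete all nodes $i\in S$ for which $c_-^i$ or $c_+^i$ vanishes identically. The remaining generators and $\h$ generate an algebra of the same class, with the same $\g_0$ and the same equation. Dividing the gradation by $l$, we may therefore suppose that $l=1$, that $s_i=1$ on $S$, and that no $c^i_\pm$ is identically zero. Such a system will be called \emph{reduced}.

\section{Point transformations}

Let $\Phi:(z,\gamma)\mapsto(Z,\gamma')$ be a point transformation between two reduced systems.

We begin with the independent variables. Let $\Pi$ be a generic plane in a tangent space $\mathcal T$ of $\C^2\times G_0$. The second order jets of surfaces tangent to $\Pi$ form an affine space over $S^2\Pi^*\otimes\mathcal T/\Pi$. Equation (\ref{toda}) prescribes only the mixed derivative. So it singles out an affine subspace parallel to
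\[
\bigl(\C\,(dz^-)^2+\C\,(dz^+)^2\bigr)\otimes\mathcal T/\Pi,
\]
and, by solvability of the Goursat problem, each jet in this subspace belongs to a solution. The prolongation of $\Phi$ is affine on these spaces, with linear part induced by $d\Phi$. Therefore the forms $(dZ^\pm)^2$ and $(dz^\pm)^2$ span the same pencil on $\Pi$.

The only squares in this pencil are multiples of $(dz^-)^2$ and $(dz^+)^2$. Thus $dZ^+\wedge dz^+$ or $dZ^+\wedge dz^-$ vanishes on an open set of planes, and hence identically. The same holds for $Z^-$. After applying (\ref{mir}), if necessary, and changing the coordinates as in (\ref{std}), we have $Z^\pm=z^\pm$.

Next consider the dependence of $\gamma'$ on $\gamma$. Put $X=\gamma^{-1}\partial_-\gamma$ and $Y=\gamma^{-1}\partial_+\gamma$. Then
\[
\gamma'^{-1}\partial_-\gamma'=P(z,\gamma)X+\beta(z,\gamma).
\]
Here $P:\g_0\to\g_0'$ is the invertible differential of $\Phi$ along the fibre, and $\beta$ is the logarithmic partial derivative of $\gamma'$ in $z^-$ at fixed $\gamma$. Let $L_Y$ be the left invariant vector field corresponding to $Y$. The primed equation becomes
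\[
(L_YP)X+(\partial_+P)X+L_Y\beta+\partial_+\beta+PR=R',
\]
where $\partial_+$ is now the partial derivative. The values of $X$ and $Y$ are arbitrary, so
\begin{equation}
P=P(z^-),\qquad\beta=\beta(z),\qquad\partial_+\beta+PR=R'. \label{pb}
\end{equation}
By the Maurer--Cartan equation on the fibre, $P$ is an isomorphism of Lie algebras. For fixed $z$ the mapping $\gamma\mapsto\gamma'$ is thus a group isomorphism followed by a left translation.

Recall Burnside's theorem in the following form. If $V_1,\ldots,V_m$ are pairwise inequivalent irreducible finite dimensional complex modules of a group, then the operators of the group span $\bigoplus_j\mathrm{End}\,V_j$. In particular, matrix elements of inequivalent irreducible modules are linearly independent.

By (\ref{rhs}), both $PR$ and $R'$, as functions of $\gamma^{-1}$, are sums of matrix elements of nontrivial irreducible modules. The term $\partial_+\beta$ in (\ref{pb}) is independent of $\gamma$, so it vanishes. Define $\eta_-(z^-)$ by $\partial_-\eta_-=-\beta\eta_-$. Then $\gamma'\eta_-$ is independent of $z^-$ at fixed $\gamma$. Its fibre differential $\phi=\mathrm{Ad}(\eta_-^{-1})P$ consequently depends on neither $z^-$ nor $z^+$, and
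\[
\gamma'=\eta_+(z^+)\,\phi(\gamma)\,\eta_-(z^-)^{-1}.
\]

It remains to extend $\phi$ to $\g$. We absorb $\eta_\pm$ into $c'_\pm$. Composing $\phi$ with an inner automorphism, we also arrange that it respects the Cartan subalgebras and the simple roots of $\g_0$ and $\g_0'$. Identify these algebras by $\phi$. Then the nodes outside $S$ are identified with those outside $S'$, their coroots $h_k$ coincide, and $R=R'$.

Take a point $z$ where no $c^i_\pm$ or $c'^j_\pm$ vanishes. By Burnside's theorem we may replace the action of $\gamma^{-1}$ in the equality $R=R'$ by an arbitrary operator on one irreducible module and by zero on the inequivalent ones. If $U_{+i}$ were equivalent to no $U'_{+j}$, this would give $[c^i_-,U_{+i}]=0$, which is impossible. By symmetry we obtain a bijection between $S$ and $S'$. Identify $U'_{+i}$ with $U_{+i}$ so that $e'_i=e_i$. Then $\alpha'_i=\alpha_i$ and
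\[
[c^i_-,Mc^i_+]=[c'^i_-,Mc'^i_+]'\qquad\text{for all }M\in\mathrm{End}\,U_{+i}.
\]
Taking the operators $M$ which annihilate $c^i_+$, we see that $c'^i_+$ is proportional to $c^i_+$. Hence
\begin{equation}
c'^i_+=\lambda_ic^i_+,\qquad[c^i_-,u]=\lambda_i[c'^i_-,u]'\quad\text{for all }u\in U_{+i}. \label{lam}
\end{equation}
The first relation shows that $\lambda_i$ depends only on $z^+$, and the second that it depends only on $z^-$. So $\lambda_i$ is a nonzero constant.

The pairs $(y,y')\in U_{-i}\oplus U'_{-i}$ such that $[y,u]=[y',u]'$ for all $u\in U_{+i}$ form a submodule. It is nonzero by (\ref{lam}) and meets each summand trivially. It is therefore the graph of an isomorphism, which sends $f_i$ to some multiple $\mu f'_i$. Putting $u=e_i$ we get $h_i=\mu h'_i$, and applying $\alpha_i$ we get $\mu=1$.

Now all simple roots and all coroots of the two algebras coincide. Hence so do their Cartan matrices and their centres. It follows that $\phi$ extends to a graded isomorphism $\sigma$ with $\sigma(e_i)=\lambda_ie'_i$ and $\sigma(f_i)=\lambda_i^{-1}f'_i$ for $i\in S$. Relations (\ref{lam}) say that $\sigma(c_\pm)=c'_\pm$. We have proved the following.

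\begin{theorem}\label{t1}
Every point transformation between reduced Toda systems has the form (\ref{std}), possibly composed with (\ref{mir}). In particular, the equation determines the Lie algebra and its gradation.
\end{theorem}

Suppose now that $\g$ is finite dimensional. Then $G_0$ has finitely many orbits in $\g_{\pm1}$ \cite{Vinb76}. Outside a discrete set of values of $z^\pm$, the curve $c_\pm(z^\pm)$ lies in one orbit and lifts locally to $G_0$. So near a generic point a transformation (\ref{std}) makes $c_\pm$ constant.

The group $\exp\h$ rescales the $e_i$ independently and contains the grading torus. In particular the orbits are cones, and the factors $dZ^\pm/dz^\pm$ do not change them. Any graded isomorphism can be corrected by an element of $G_0$ so that it respects the Cartan and Borel subalgebras of $\g_0$. It then permutes the $e_i$ up to factors, and these can be removed by $\exp\h$. Thus, modulo $G_0$, it is an isomorphism of marked Dynkin diagrams together with a linear isomorphism of the centres.

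Call an orbit in $\g_{+1}$ \emph{full} if its elements have nonzero components in all $U_{+i}$. The orbits of $c_+$ and $\theta(c_-)$ are full, and (\ref{mir}) interchanges them.

\begin{theorem}\label{t2}
Near generic points, the point equivalence classes of Toda systems of complex reductive Lie algebras correspond bijectively to the following data, taken up to isomorphisms of diagrams: a Dynkin diagram, a set $S$ of its nodes, the number $\dim\z$, and an unordered pair of full $G_0$-orbits in $\g_{+1}$.
\end{theorem}

A reduced system splits according to the ideals of $\g$. The centre gives wave equations, and the simple ideals without marked nodes give WZNW equations. In the next three sections we list the remaining systems, those with simple $\g$ and nonempty $S$, for the classical groups.

\section{Special linear groups}

We use the block notation of \cite{NiRa03}. A marking of the diagram of $\mathfrak{sl}_n(\C)$ is a decomposition $\C^n=V_1\oplus\cdots\oplus V_p$ with $\dim V_a=k_a>0$ and $p\ge2$. The element $c_+$ consists of blocks $C_{+a}:V_{a+1}\to V_a$. The element $c_-$ consists of blocks $C_{-a}:V_a\to V_{a+1}$, and we may take $\theta(c_-)=-c_-^t$.

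The orbits of such chains of linear mappings are known \cite{Gabr72}. In a suitable basis $c_+$ is a direct sum of strings
\[
v_b\mapsto v_{b-1}\mapsto\cdots\mapsto v_a\mapsto0,\qquad v_j\in V_j,
\]
and the multiset of the segments $[a,b]$, called a \emph{multisegment}, is a complete invariant. Each $j$ belongs to exactly $k_j$ segments. The orbit is full if and only if each pair $\{j,j+1\}$ lies in some segment, and then we call the multisegment \emph{connected}. The diagram automorphism acts by the reflection $j\mapsto p+1-j$.

Thus \emph{the Toda systems of $\mathrm{SL}_n(\C)$ are labelled without repetitions by the sequences $k=(k_1,\ldots,k_p)$ with an unordered pair of connected multisegments, up to simultaneous reflection.}

Let $N$ be the number of connected multisegments for a given $k$. If $k$ differs from its reflection, the two sequences together give $N(N+1)/2$ systems. If $k$ is symmetric and $N_*$ of the multisegments are symmetric, then counting the fixed pairs gives
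\[
\tfrac14\,(N^2+2N+N_*^2)
\]
systems. For $n\le5$, up to reflection, one has $N=3$ for $(1,2,2)$ and $N=2$ for $(2,2)$, $(1,2,1)$, $(2,3)$, $(1,3,1)$ and $(1,1,2,1)$. Otherwise $N=1$, and $N_*=N$ in all symmetric cases. So for $n=2,3,4,5$ there are exactly $1$, $2$, $9$, $20$ systems.

\section{Orthogonal Lie groups}

Now the invariant form pairs $V_a$ with $V_{p+1-a}$, so that $k$ is symmetric. Call a segment \emph{central} if it is its own reflection. We use the description of orthogonal and symplectic representations of a chain given in \cite{DeWe02}. The orbits of the group of all graded isometries are determined by their multisegments. The multisegments which occur are the symmetric ones, with one restriction: each central segment has even multiplicity if the form is symmetric and $p$ is even, or if the form is skew and $p$ is odd.

Two points need care for $\mathfrak o_n(\C)$, both when $p=2s-1$. First, if $k_s=2$, then $V_s$ is the sum of two isotropic lines, and the block $C_{+(s-1)}$ corresponds to two nodes. A nonzero block vanishes on one of these lines precisely when the multisegment contains a segment $[s,b]$ with $b>s$. We call a multisegment \emph{admissible} if it occurs, is connected, and is not of this exceptional kind. Admissible multisegments correspond to full orbits.

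Second, $G_0$ acts through the subgroup of index two formed by the graded isometries of determinant one. If a central segment is present, it can be split off as an orthogonal summand of odd dimension. Changing the sign on this summand fixes $c_+$ and has determinant $-1$, so the orbit is a single $G_0$-orbit. If there is no central segment, the stabiliser is an extension of a product of general linear groups by a unipotent group. It is then connected, and the orbit splits in two. This can happen only for even $n$, and the two halves are interchanged by the diagram automorphism. That automorphism acts on $c_+$ and $c_-$ simultaneously, so the relative choice of halves is an invariant.

For even $p$ the diagram automorphism moves the marking, and it is used up in fixing the block form.

Thus, \emph{for $n=7$ and $n\ge9$, the Toda systems of $\mathrm O_n(\C)$ are labelled without repetitions by the symmetric sequences $k$ with an unordered pair of admissible multisegments, and with an additional sign when $p$ is odd and neither multisegment has a central segment.}

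For $n=7$ the number of admissible multisegments is $4$ for $(2,3,2)$, and $2$ for $(1,5,1)$, $(1,1,3,1,1)$ and $(1,2,1,2,1)$. It is $1$ for the other three sequences. This gives $22$ systems.

For $n=8$ Theorem~\ref{t2} also requires division by triality, which leaves seven markings. If only the middle node is marked, then $\g_{+1}=\C^2\otimes\C^2\otimes\C^2$. It has six full orbits, three of which are permuted, and we get $11$ systems. If the three outer nodes are marked, the full orbits are the five types of triples of points on a projective line. Again three are permuted, and we get $7$ systems. The markings with one outer node, with two outer nodes, and with the middle and one outer node have two full orbits each. These are of different dimensions and give $3$ systems per marking. The last two markings have one full orbit each. The total is $29$.

\section{Symplectic Lie groups}

For $\mathrm{Sp}_{2n}(\C)$ the group of graded isometries is connected, each independent block corresponds to one node, and the diagram has no automorphisms. Thus \emph{the Toda systems are labelled without repetitions by the symmetric sequences $k$ with an unordered pair of connected symmetric multisegments, in which every central segment has even multiplicity if $p$ is odd.}

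For $\mathrm{Sp}_4(\C)$ there are two multisegments for $(2,2)$ and one for each of the other two sequences, which gives $5$ systems. For $\mathrm{Sp}_6(\C)$ there are $3$, $2$ and $4$ multisegments for $(3,3)$, $(2,2,2)$ and $(1,2,2,1)$ respectively, and one for each of the other four sequences. This gives $23$ systems.

\section{Chiral invariants}

To treat substitutions containing derivatives we need a fact about gauge invariants. For a field $E$ with a derivation $\partial$, denote by $E\langle x\rangle$ the field generated over $E$ by a collection $x$ and all its derivatives. We call $x$ \emph{free} if all these elements are algebraically independent over $E$.

Fix block sizes $k_1,\ldots,k_p$ with sum $n$, where $p=1$ is allowed. Let $c$ be a constant matrix whose blocks $C_a$ in the positions $(a+1,a)$ are all nonzero, and whose other blocks vanish. Put $A=c+B$, where $B$ is block upper triangular with free entries, and let $K=\C\langle B\rangle$.

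Regard the generators of $K$ as the derivatives at $z=0$ of a formal series $B(z)$. The group $\mathcal N$ of block upper unitriangular formal series $u(z)$ acts on $K$ by
\[
A\mapsto u^{-1}Au+u^{-1}\partial u.
\]
Its invariants form a field $I$. This field is closed under $\partial$, because an invariant expression may be differentiated along the series.

Let $v$ be the first column of the unit matrix, and put
\[
D=\partial+A,\qquad w(A)=(v,Dv,\ldots,D^{n-1}v).
\]
The matrix $w(A)$ is invertible. To see this it suffices to find a constant $A$ for which $v$ is a cyclic vector. Take $B$ block diagonal with generic blocks $B_a$, so that $A$ has simple spectrum. Let $\zeta$ be a left eigenvector of $B_b$ with eigenvalue $\lambda$. It extends to a left eigenvector of $A$, whose value on $v$ is the first entry of
\[
\zeta\,C_{b-1}(\lambda-B_{b-1})^{-1}\cdots C_1(\lambda-B_1)^{-1}.
\]
The row $\zeta$ and the resolvents are generic and independent, and all $C_a$ are nonzero. So this entry is nonzero. Hence no left eigenvector of $A$ annihilates $v$, and $v$ is cyclic.

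We can now define $W_1,\ldots,W_n\in K$ by
\begin{equation}
D^nv+W_1D^{n-1}v+\cdots+W_nv=0. \label{W}
\end{equation}
Since $uv=v$, a gauge transformation replaces $w(A)$ by $u^{-1}w(A)$ and fixes the $W_i$.

Let $\bar K$ be the differential subfield generated by the rows $2,\ldots,n$ of $A$. We claim that $K=\bar K\langle W\rangle$, with $W$ free over $\bar K$. Put $v_1=v$, and let $v_{j+1}$ be $Dv_j$ with its first entry replaced by zero. The columns $v_1,\ldots,v_n$ have entries in $\bar K$. They span the same flag as the columns of $w(A)$, so they form a basis. In this basis
\[
Dv_j=v_{j+1}+a_jv\quad(j<n),\qquad Dv_n=a_nv+\sum_{j=2}^n\kappa_jv_j,
\]
where $\kappa_j\in\bar K$ and $a_j$ is the product of the first row of $A$ and $v_j$. The entries of this row are free over $\bar K$. Hence so are the $a_j$, and $K=\bar K\langle a\rangle$. Substitute
\[
v_{j+1}=D^jv-\sum_{i\le j}D^{j-i}(a_iv)
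\]
into the formula for $Dv_n$ and compare with (\ref{W}). We find that $W_i+a_i$ is a differential polynomial in $a_1,\ldots,a_{i-1}$ over $\bar K$. This triangular change is invertible, which proves the claim.

The field $\bar K$ is stable under $\mathcal N$, again because $uv=v$. To find its invariants we use an argument of Miyata \cite{Miya71}. Suppose that a group acts on a field $E(t)$ of rational functions, preserves $E$, and shifts $t$ by elements of $E$. Write an invariant as a reduced fraction with monic denominator. By uniqueness of this representation, its numerator and denominator are invariant. If there is no invariant polynomial of positive degree, all invariants therefore lie in $E$. Otherwise let $f$ be an invariant polynomial of least positive degree. Division by $f$ gives an invariant quotient and an invariant remainder lying in $E$. So the invariants of $E(t)$ are generated by $f$ and the invariants of $E$. In particular, adjoining invariant indeterminates to a field simply adjoins them to its field of invariants.

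Number the entries $\xi_1,\ldots,\xi_m$ of $B$ outside the first row so that the grading index does not decrease. Order the variables $\partial^k\xi_i$ first by $k$ and then by $i$. Differentiation preserves this order, and $\mathcal N$ shifts each variable by an expression in the preceding ones. Apply Miyata's argument to the variables in turn. At a variable $t$ we obtain either no new invariant or one new generator $f_t$.

If $f_t$ exists, then $\partial f_t$ is an invariant of degree one in the variable $\partial t$ over the field of the preceding variables. So it can be taken as $f_{\partial t}$. For each $i$ keep $f_t$ for the lowest derivative $t$ of $\xi_i$ at which it exists, if there is one. Call the resulting elements $x_1,\ldots,x_r$. With their derivatives they generate all invariants of $\bar K$. They are free, because these derivatives have distinct leading variables. Since the $W_i$ are invariant and free over $\bar K$, we conclude that
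\begin{equation}
I=\C\langle W_1,\ldots,W_n,x_1,\ldots,x_r\rangle\quad\text{with free generators.} \label{I}
\end{equation}

\section{Differential substitutions}

Consider a Toda system of $\mathrm{GL}_n(\C)$ with constant $c_\pm$. Now $\gamma$ is a block diagonal matrix with $d=\sum_ak_a^2$ entries. Let $F$ be the field of rational functions of the entries of $\gamma$, $\partial_-^k\gamma$ and $\partial_+^k\gamma$, $k\ge1$. Eliminating mixed derivatives by (\ref{toda}) makes it a field with two commuting derivations $\partial_\pm$.

We call two systems \emph{birationally equivalent} if their fields are isomorphic over $\C$, together with the derivations. This means that their generic solutions are related by mutually inverse substitutions, rational in the unknowns and their derivatives.

The system splits at each $a$ for which $C_{-a}=0$ or $C_{+a}=0$. Suppose first that there is no such $a$. We describe $F$ by means of the constrained WZNW model \cite{FORTW92}. Let $A_-$ and $A_+^t$ be two independent matrices of the kind considered in the previous section, with $c=c_-$ and $c=-c_+^t$ respectively. Denote their fields by $K_\pm$ and their fields of invariants by $I_\pm$. Let $L$ be generated by $K_-$, $K_+$ and the independent entries of an $n\times n$ matrix $g$, with the commuting derivations
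\[
\partial_-g=gA_-,\qquad\partial_+g=A_+g,\qquad\partial_+A_-=\partial_-A_+=0.
\]

Write the block Gauss decomposition $g=\chi_<\gamma\chi_>$, where $\chi_<$ and $\chi_>$ are lower and upper unitriangular. Separating the triangular parts in these equations, we obtain
\begin{align*}
A_-&=\chi_>^{-1}(c_-+\gamma^{-1}\partial_-\gamma)\chi_>+\chi_>^{-1}\partial_-\chi_>,&
\chi_<^{-1}\partial_-\chi_<&=\gamma c_-\gamma^{-1},\\
A_+&=\chi_<(-c_++\partial_+\gamma\,\gamma^{-1})\chi_<^{-1}+\partial_+\chi_<\,\chi_<^{-1},&
\partial_+\chi_>\,\chi_>^{-1}&=-\gamma^{-1}c_+\gamma.
\end{align*}
The condition $\partial_+A_-=0$ now becomes (\ref{toda}). The formulas also show, order by order, that the entries of $\gamma$, $\partial_\pm^k\gamma$, $\partial_-^k\chi_>$ and $\partial_+^k\chi_<$, the undifferentiated $\chi$'s included, are independent generators of $L$.

The two gauge groups act by $g\mapsto u_<(z^+)\,g\,u_>(z^-)$. They fix $\gamma$ with its derivatives, and they act transitively on the finite jets of $\chi_<$ in $z^+$ and of $\chi_>$ in $z^-$. Hence \emph{$F$ is the field of gauge invariants of $L$.}

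We compute these invariants in a second way. The matrix
\[
T=w(A_+^t)^t\,g\,w(A_-)
\]
is gauge invariant.\footnote{Its entries are $T_{ij}=\partial_+^{i-1}\partial_-^{j-1}\gamma_{11}$.} Both outer factors are invertible, so the entries of $T$ may replace those of $g$ as independent generators of $L$ over $K_-K_+$. Take the invariants of one gauge group and then of the other. At each step the remaining generators are invariant indeterminates. By (\ref{I}) we obtain
\begin{equation}
F=\C(T)\langle W_-,x\rangle_{\partial_-}\langle W_+,y\rangle_{\partial_+}, \label{F}
\end{equation}
where the entries of $T$ and all indicated derivatives are algebraically independent. The derivations are determined by
\begin{equation}
\partial_-T=TM_-,\qquad\partial_+T=M_+T,\qquad\partial_+W_-=\partial_+x=0,\qquad\partial_-W_+=\partial_-y=0, \label{der}
\end{equation}
where $M_-$ and $M_+^t$ are the companion matrices of the equations (\ref{W}) with coefficients $W_-$ and $W_+$. The block sizes and $c_\pm$ have disappeared from this description, except possibly through the numbers $r_-$ of the $x$'s and $r_+$ of the $y$'s.

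To find these numbers, take a finite set $\Omega\subset F$. Let $t_k$ be the transcendence degree of the field generated by the $\partial_-^j\Omega$, $j\le k$. Define $\delta(F)$ as the supremum of $\limsup t_k/k$ over all $\Omega$. By (\ref{toda}), $\partial_-\partial_+^j\gamma$ is rational in $\partial_-\gamma$ and the $\partial_+^i\gamma$ with $i\le j$. So $t_k\le dk+\mathrm{const}$ for every $\Omega$, and this rate is attained on the entries of $\gamma$. Hence $\delta(F)=d$. In the same way (\ref{F}) and (\ref{der}) give $\delta(F)=n+r_-$. Thus $r_-=d-n$, and similarly $r_+=d-n$.

For the abelian system $d=n$, and there are no $x$ and $y$. Therefore $F$ is the field of the abelian system with $d-n$ pairs of free chiral fields adjoined.

Now let the system split into indecomposable parts of sizes $n_1,\ldots,n_q$. Then (\ref{F}) and (\ref{der}) hold with block diagonal $T$ and $M_\pm$, and with $d-n$ pairs $x,y$ in all. So $d$ and the $n_j$ determine $F$.

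Conversely, we have already recovered $d$ as $\delta(F)$. To recover the $n_j$, put $I_-=\C\langle W_-,x\rangle$ and $I_+=\C\langle W_+,y\rangle$. Each block of $T$ is the $\partial_+$-Wronskian matrix of its first row, and $M_+=\partial_+T\,T^{-1}$. Hence these first rows and $y$ are free generators of $F$ over $I_-$ with respect to $\partial_+$. It follows that $I_-$ is exactly the kernel of $\partial_+$ in $F$. Likewise $I_+$ is the kernel of $\partial_-$.

A derivation of $F$ vanishing on both kernels is given by $T\mapsto TQ$, with an arbitrary block diagonal matrix $Q$ over $F$. By (\ref{der}) it commutes with $\partial_+$ if and only if $\partial_+Q=0$. Such derivations therefore form the Lie algebra
\[
\mathfrak{gl}_{n_1}(I_-)\oplus\cdots\oplus\mathfrak{gl}_{n_q}(I_-)
\]
over $I_-$. It is defined by $F$ and $\partial_\pm$ alone, and it determines the $n_j$ up to order. We arrive at the following result.

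\begin{theorem}\label{t3}
Every indecomposable Toda system of $\mathrm{GL}_n(\C)$ with constant $c_\pm$ is birationally equivalent to the abelian Toda system of $\mathrm{GL}_n(\C)$ together with the equations
\[
\partial_+x_j=0,\qquad\partial_-y_j=0,\qquad j=1,\ldots,\dim G_0-n.
\]
Two Toda systems of general linear groups with constant $c_\pm$ are birationally equivalent if and only if they have the same $\dim G_0$ and, up to order, the same sizes of indecomposable parts.
\end{theorem}

For instance, the twenty indecomposable systems with $n=5$ and $p\ge2$ fall into six birational classes, with $d=5,7,9,11,13,17$.

\section{Simplest examples}

Take $\mathrm{Sp}_{2n}(\C)$ with $k=(n,n)$. The equation is
\[
\partial_+(\Gamma^{-1}\partial_-\Gamma)=-\Gamma^{-1}C_+(\Gamma^T)^{-1}C_-,\qquad C_\pm^T=C_\pm,
\]
where $T$ denotes transposition with respect to the skew diagonal. A multisegment is determined by the rank of the block. So for nonzero $C_\pm$ this single entry of the list in \cite{NiRa03} contains exactly $n(n+1)/2$ inequivalent systems, one for each unordered pair of ranks. The pair $\{n,n\}$ is the non-abelian Liouville equation of that paper.

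To illustrate Theorem~\ref{t3}, take $\mathrm{GL}_3(\C)$ with $k=(1,2)$. The unknowns are a function $\varphi$ and a $2\times2$ matrix $\Gamma$. With $E_{11}$ the matrix unit, the normal form is
\[
\partial_+\partial_-\ln\varphi=-\Gamma_{11}/\varphi,\qquad
\partial_+(\Gamma^{-1}\partial_-\Gamma)=\varphi^{-1}E_{11}\Gamma.
\]
The second row $(x_1,x_2)$ of $\Gamma^{-1}\partial_-\Gamma$ is annihilated by $\partial_+$. The second column $(y_1,y_2)^t$ of $\partial_+\Gamma\,\Gamma^{-1}$ is annihilated by $\partial_-$. The equations also give
\[
\Gamma_{11}\,\partial_+\partial_-\Gamma_{11}-\partial_+\Gamma_{11}\,\partial_-\Gamma_{11}=x_1y_1\det\Gamma+\Gamma_{11}^3/\varphi.
\]
Therefore the functions
\[
\varphi_1=\varphi,\qquad\varphi_2=\Gamma_{11},\qquad\varphi_3=-x_1y_1\det\Gamma/\Gamma_{11}
\]
satisfy the abelian system
\[
\partial_+\partial_-\ln\varphi_1=-\frac{\varphi_2}{\varphi_1},\qquad
\partial_+\partial_-\ln\varphi_2=\frac{\varphi_2}{\varphi_1}-\frac{\varphi_3}{\varphi_2},\qquad
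\partial_+\partial_-\ln\varphi_3=\frac{\varphi_3}{\varphi_2}.
\]
The inverse substitution requires no integration:
\begin{gather*}
\Gamma_{12}=\frac{\varphi_2}{x_1}\Bigl(x_2+\partial_-\ln\frac{x_1}{\varphi_3}\Bigr),\qquad
\Gamma_{21}=\frac{\varphi_2}{y_1}\Bigl(y_2+\partial_+\ln\frac{y_1}{\varphi_3}\Bigr),\\
\Gamma_{22}=\frac{\Gamma_{12}\Gamma_{21}}{\varphi_2}-\frac{\varphi_3}{x_1y_1}.
\end{gather*}

\section{Conclusions}

Under point transformations a reduced Toda equation retains its graded Lie algebra and, in the finite dimensional case, a pair of orbits. This turns the enumeration of gradations into a classification of the equations themselves. Under rational differential substitutions an indecomposable system of $\mathrm{GL}_n(\C)$ retains only $n$ and the number of its fields. The proof of the latter fact uses the freedom of the whole first row of the connection, and we have not obtained a birational classification for the other groups.

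\end{document}
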